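\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\re}{\operatorname{Re}}

\title[Damped waves on product manifolds]{Damped waves on product manifolds: decay rates without an upper bound on the damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq and Zuily proved that a damping comparable to $|z|^{2\gamma}$, near a trapped submanifold $\{z=0\}$ with a product neighbourhood, makes waves decay like $t^{-1-1/\gamma}$. We study what remains when the upper bound on the damping is weakened or removed. For dampings comparable to a function of $|z|$ we find the optimal rate in every dimension and codimension. With no upper bound it is $t^{-2/3-1/\gamma}$. For arbitrary bounded dampings this rate is false, already on the flat two-torus. There, the exponent valid for all dampings bounded below on a strip lies between $3/5$ and $9/14$, hence strictly between the two classical values $1/2$ and $2/3$.
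\end{abstract}
\maketitle

\section{Notation and main results}

We work in the geometric setting of Burq and Zuily \cite{BZ2}. Let $(M_1,g_1)$ be a closed connected Lipschitz Riemannian manifold of positive dimension. Let $g_2$ be a Lipschitz metric on a ball $B(0,r_0)\subset\R^k$, with $k\ge1$ and $r_0\le1$. We normalize $g_2(0)=\mathrm{Id}$, and $g_2=dz^2$ when $k=1$. The sets
$$N_\ell=M_1\times B(0,\ell),\qquad 0<\ell\le r_0,$$
carry the product metric, and their points are written $(y,z)$. We denote by $\|\cdot\|_X$ the norm of $L^2(X)$, and put $\T=\R/2\pi\Z$. For $0\le b\in L^\infty$ we set
$$P_\lambda=-\Delta-\lambda^2+i\lambda b .$$
We call $b$ \emph{transversal} if $C_0^{-1}b_0\le b\le C_0b_0$ for some constant $C_0$ and some measurable function $b_0$ of $|z|$. When $k=1$ we allow $b_0$ to be any measurable function of $z$.

We begin with a local estimate.

\begin{theorem}\label{local}
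Let $0<\theta<1$. There are $C,\ell_0>0$ with the following property. Let $0<\ell\le\ell_0$, $\lambda\ge1$, and let $u\in H^1(N_\ell)$ solve $P_\lambda u=f\in L^2(N_\ell)$. Put
$$I=\lambda\int_{N_\ell}b|u|^2,\qquad K^2=1+\lambda\ell^2\|b\|_{L^\infty(N_\ell)} .$$
Then
\begin{equation}\label{eq:local}
\|u\|^2_{N_{\theta\ell}}\le C\big(\|u\|^2_{N_\ell\setminus N_{\theta\ell}}+\ell^4\|f\|^2_{N_\ell}+\ell^2K^\sigma I\big)
\end{equation}
holds with $\sigma=2$. If $b$ is transversal it holds with $\sigma=1$, and $C$ then depends also on $C_0$. If $g_2$ is Euclidean, no restriction on $\ell$ is needed.
\end{theorem}

The case $\sigma=2$ is a restatement of \cite[Theorem 1.1]{BZ2}. The new point is the exponent $\sigma=1$.

Now let $\M$ be a smooth closed connected Riemannian manifold, let $0\le b\in L^\infty(\M)$, and consider
\begin{equation}\label{wave}
(\partial_t^2-\Delta+b\,\partial_t)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
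\end{equation}
We say that \eqref{wave} \emph{decays at rate $t^{-s}$} if there is $C$ such that, for all data and all $t\ge1$,
$$\|\nabla u(t)\|_\M+\|\partial_tu(t)\|_\M\le Ct^{-s}\big(\|u_0\|_{H^2}+\|u_1\|_{H^1}\big).$$
Let $\omega$ be the union of the open sets on which $b$ has a positive essential infimum. Our assumptions are the following.
\begin{itemize}
\item[(H1)] An open set $V\subset\M$ is identified with $N_{r_0}$ by a bi-Lipschitz isometry, and every geodesic meets $\omega\cup V$.
\item[(H2)] For some $\gamma>0$, $0\le\beta\le\gamma$ and $c,C>0$, one has $c|z|^{2\gamma}\le b\le C|z|^{2\beta}$ on $V$.
\end{itemize}
Taking $\beta=0$ amounts to assuming the lower bound only.

\begin{theorem}\label{decay}
Under \textup{(H1)} and \textup{(H2)}, equation \eqref{wave} decays at rate $t^{-s}$ in each of the following cases.
\begin{enumerate}
\item[(i)] $b$ is arbitrary, and $s=\dfrac1\gamma+\dfrac12+\dfrac{\beta}{2\gamma}$.
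\item[(ii)] $b$ is transversal on $V$, and $s=\dfrac1\gamma+\dfrac23+\dfrac{\beta}{3\gamma}$.
\item[(iii)] $b$ is arbitrary, $\dim\M=2$, and $s<\dfrac1\gamma+\dfrac{6\gamma+5}{10\gamma+9}$.
\end{enumerate}
\end{theorem}

When $\beta=\gamma$ the damping is automatically transversal, and (ii) is the rate $t^{-1-1/\gamma}$ of \cite[Theorem 1.2]{BZ2}. Our next result shows that (ii) is optimal in every geometry, and that it fails without transversality.

\begin{theorem}\label{examples}
\begin{enumerate}
\item[(i)] Let $V\subset\M$ be any open set identified with $N_{r_0}$ as above. Let $\gamma>0$ and $0\le\beta\le\gamma$. There is a damping satisfying \textup{(H1)} and \textup{(H2)}, and depending only on $|z|$ in $V$, for which \eqref{wave} decays at no rate $t^{-s}$ with $s>\frac1\gamma+\frac23+\frac\beta{3\gamma}$.
\item[(ii)] Let $\M=\T_y\times\T_z$ be the flat torus and $\gamma>0$. There is a measurable damping with $\min(1,|z|^{2\gamma})\le b\le1$ for which \eqref{wave} decays at no rate $t^{-s}$ with $s>\frac1\gamma+\frac9{14}$.
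\end{enumerate}
\end{theorem}

The limit $\gamma=\infty$ gives the following statement.

\begin{coro}\label{torus}
On the flat torus $\T_y\times\T_z$, consider the dampings $0\le b\in L^\infty$ that are bounded below by a positive constant on some strip $\{z_1<z<z_2\}$.
\begin{enumerate}
\item[(a)] All of them give decay at rate $t^{-s}$ for every $s<3/5$.
\item[(b)] Those that are comparable to a function of $z$ give decay at rate $t^{-2/3}$.
\item[(c)] For every $s>9/14$, one of them does not give decay at rate $t^{-s}$.
\end{enumerate}
\end{coro}

The rate $t^{-1-1/\gamma}$ was discovered by L\'eautaud and Lerner \cite{LL} for flat tori, and was extended to products in \cite{BZ2}. Both papers assume two-sided bounds on $b$, and it is observed in \cite{BZ2} that the method needs the upper bound. Theorem \ref{examples}(i) shows that the result itself needs it. Under the lower bound alone, the rates we know of are $t^{-1/\gamma}$, obtained in \cite{BZ1} on general manifolds (see also \cite{CPSST}), and $t^{-1/2}$ on tori \cite{BH,AL}. Shin \cite{Sh} has recently studied rough dampings $b(z)$ on $M_1\times\T$ through their local averages. His description is exact at logarithmic scales and leaves a gap between the exponents at power scales.

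On the two-torus, the characteristic function of a strip gives exactly the rate $t^{-2/3}$. This is due to Nonnenmacher (appendix of \cite{AL}) and Stahn \cite{St}. Other sharp rates are known when the profile of $b$ or its derivatives are prescribed \cite{DK,Kl}. Anantharaman and L\'eautaud asked whether the general rate $t^{-1/2}$ is optimal \cite[open question 3]{AL}. Deng \cite{De} has just improved it to $o(t^{-1/2})$ for every nonzero bounded damping, with no gain in the exponent. Corollary \ref{torus} gives a gain in the exponent for dampings bounded below on a strip. It also shows that the characteristic function of a strip is the worst of these dampings among those depending on $z$ only, but not among all of them.

\begin{rema}
\begin{enumerate}
\item Part (i) of Theorem \ref{decay} is a short consequence of the estimate of \cite{BZ2}. The other statements need new arguments.
\item We do not determine the optimal exponent for non-transversal dampings. For $\beta=0$, write the exponent valid for all of them as $\frac1\gamma+s_0$. We prove $\frac12\le s_0\le\frac9{14}$ over all geometries, and $\frac{6\gamma+5}{10\gamma+9}\le s_0\le\frac9{14}$ on the flat two-torus.
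\item Corollary \ref{torus} makes no claim about dampings that are not bounded below on any strip.
\end{enumerate}
\end{rema}

Section \ref{s2} derives the decay rates from local estimates, and Section \ref{s3} proves these estimates. The examples are constructed in Section \ref{s4}. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when also $Y\lesssim X$.

\section{From local estimates to decay rates (Proof of Theorem \ref{decay})}\label{s2}

We use two known facts. The first is the theorem of Borichev and Tomilov \cite{BT}, in the form given in \cite[Proposition 2.4]{AL} and \cite[Proposition 1.5]{LL}. It says that \eqref{wave} decays at rate $t^{-s}$ if and only if
\begin{equation}\label{BT}
\|u\|_\M\lesssim\lambda^{1/s-1}\|P_\lambda u\|_\M\qquad\text{for all }u\in H^2(\M)\text{ and all large }\lambda .
\end{equation}
The second is the stationary form of geometric control \cite{RT,BLR}. If an open set $U$ meets every geodesic, then for large $\lambda$
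\begin{equation}\label{GC}
\|u\|_\M\lesssim\|u\|_U+\lambda^{-1}\|(\Delta+\lambda^2)u\|_\M .
\end{equation}

For surfaces we need one more local estimate, proved in Section \ref{ssurf}.

\begin{prop}\label{surface}
Let $M_1=\T$, $k=1$ and $0<\theta<1$. Let $\lambda$ be large, and suppose $2\lambda^{-1/2}\le\ell\le\theta L$ and $L\le\pi$. Let $u\in H^1(N_L)$ solve $P_\lambda u=f\in L^2(N_L)$. Put
$$I=\lambda\int_{N_L}b|u|^2,\qquad a^2=L^{-1}\|u\|^2_{N_L\setminus N_{\theta L}}+L\big(I+\lambda^{-1}\|f\|_{N_L}^2\big).$$
Then, with a constant depending only on $\theta$ and $\|b\|_{L^\infty}$,
\begin{equation}\label{eq:surface}
\|u\|^2_{N_{\theta\ell}}\lesssim\|u\|^2_{N_\ell\setminus N_{\theta\ell}}+\ell^4\|f\|_{N_L}^2+\ell a^2+\ell^3\big(\lambda^{1/2}I+(\lambda Ia)^{2/3}\big)\log\lambda .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{decay}]
Let $P_\lambda u=f$ on $\M$, and let now $I=\lambda\int_\M b|u|^2$. Taking the imaginary part of $\langle f,u\rangle$ gives $I\le\|u\|_\M\|f\|_\M$. Suppose that, for some $\rho=\rho(\lambda)\ge\lambda^{-1}$,
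\begin{equation}\label{goal}
\|u\|_V^2\lesssim\rho I+\rho^2\|f\|_\M^2 .
\end{equation}
By (H1) and compactness, we may apply \eqref{GC} with $U=V\cup\omega'$, where $b$ is bounded below on the open set $\omega'$. We have $\|u\|^2_{\omega'}\lesssim I/\lambda$ and $\|(\Delta+\lambda^2)u\|_\M^2\lesssim\|f\|_\M^2+\lambda I$. So \eqref{goal} holds with $\M$ in place of $V$, and therefore $\|u\|_\M\lesssim\rho\|f\|_\M$.

It remains to prove \eqref{goal}. Take $\theta=1/2$ and $\rho=\lambda^{-1}\ell^{-2\gamma}$, where $\ell$ is a negative power of $\lambda$ to be chosen. The lower bound in (H2) gives
$$\|u\|^2_{V\setminus N_{\ell/2}}\lesssim\rho I,$$
so only $N_{\ell/2}$ has to be considered. By \eqref{BT}, the resulting exponent $s$ is given by $\lambda^{1/s}=\ell^{-2\gamma}$.

(i) Take $\ell=\lambda^{-1/(2+\beta+\gamma)}$. Then $\lambda\ell^{2+2\beta}\ge1$, so $\ell^2\le\ell^2K^2\lesssim\lambda\ell^{4+2\beta}=\rho$. Theorem \ref{local} with $\sigma=2$ gives \eqref{goal}, and $s=(2+\beta+\gamma)/(2\gamma)$.

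(ii) Take $\ell=\lambda^{-3/(6+2\beta+4\gamma)}$. Again $\lambda\ell^{2+2\beta}\ge1$, so $\ell^2\le\ell^2K\lesssim\lambda^{1/2}\ell^{3+\beta}=\rho$. Theorem \ref{local} with $\sigma=1$ gives \eqref{goal}, and $s=(3+\beta+2\gamma)/(3\gamma)$.

(iii) Here $M_1$ is a circle. After multiplying the metric by a constant and shrinking $V$, we may assume $M_1=\T$. Take
$$L=\lambda^{-\frac1{2\gamma+2}},\qquad \ell=\lambda^{-\frac{10\gamma+9}{6(\gamma+1)(2\gamma+3)}} .$$
Then $\lambda^{-1/2}\ll\ell\ll L$, and
$$\ell^3\lambda^{1/2}\le\ell^3\lambda^{2/3}L^{1/3}=\rho,\qquad L^2=\lambda^{-1}L^{-2\gamma}\le\rho .$$
The lower bound on $b$ gives $L^{-1}\|u\|^2_{N_L\setminus N_{L/2}}\lesssim LI$. Hence $a^2\lesssim L(I+\lambda^{-1}\|f\|_\M^2)$. Proposition \ref{surface} now gives \eqref{goal} with $\rho\log\lambda$ in place of $\rho$. So we obtain every exponent smaller than
$$\frac{3(\gamma+1)(2\gamma+3)}{\gamma(10\gamma+9)}=\frac1\gamma+\frac{6\gamma+5}{10\gamma+9}.\qedhere$$
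\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
Centre the strip at $z=\pi$ and lift to $\T\times\R$. For $\theta$ close to $1$, the damping is bounded below on $\theta^2\pi\le|z|\le\pi$. So the squared norm of $u$ on this set is $\lesssim I/\lambda$. Take $L=\pi$ and $\ell=\theta\pi$. Proposition \ref{surface} gives \eqref{goal} on the whole torus with $\rho=\lambda^{2/3}\log\lambda$, which proves (a). Theorem \ref{local} gives it with $\rho=\lambda^{1/2}$ in case (b). Part (c) is Theorem \ref{examples}(ii) with $\gamma$ large.
\end{proof}

\section{Local estimates (Proof of Theorem \ref{local} and Proposition \ref{surface})}\label{s3}

Write $B_r=B(0,r)\subset\R^k$, $S_r=\partial B_r$ and $\cO=B_1\setminus B_\theta$. We consider on $B_1$ an operator $\Delta=\mathbf m^{-1}\operatorname{div}(\mathbf a\nabla\cdot)$, with $\mathbf a$ real symmetric, $\mathbf a(0)=\mathrm{Id}$ and $\mathbf m(0)=1$. The Lipschitz constants of $\mathbf a$ and $\mathbf m$ are at most a small $\varepsilon_0=\varepsilon_0(k)$. If $k=1$ we take $\mathbf a=\mathbf m=1$. We use the convention $0/0=0$.

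\begin{prop}\label{mode}
Let $K\ge1$, and let $0\le W\le K^2$ be a measurable function on $B_1$, radial if $k\ge2$. Let $\tau\in\R$ and $F\in L^2(B_1)$. Suppose that $v\in H^1(B_1)$ solves
$$(-\Delta-\tau)v=F+h,\qquad\text{with}\quad Q:=\int_{B_1}\Big(W|v|^2+\frac{|h|^2}W\Big)<\infty .$$
Then, with a constant depending only on $k$ and $\theta$,
$$\|v\|^2_{B_\theta}\lesssim\|v\|^2_\cO+\|F\|_{B_1}^2+KQ .$$
\end{prop}

\subsection{Proof of Theorem \ref{local} assuming Proposition \ref{mode}}
Expand $u$, $f$ and $bu$ in an orthonormal basis of eigenfunctions of $M_1$, with eigenvalues $\lambda_j^2$, and put $z=\ell x$. The rescaled metric has Lipschitz constant $O(\ell)$. The function $v_j(x)=u_j(\ell x)$ solves the equation of Proposition \ref{mode} with
$$\tau=\ell^2(\lambda^2-\lambda_j^2),\qquad F_j=\ell^2f_j(\ell x),\qquad h_j=-i\lambda\ell^2(bu)_j(\ell x).$$

In general, apply the proposition with $W=0$ and $K=1$, regarding $F_j+h_j$ as the term $F$. Sum over $j$, and use $\ell^4\lambda^2\|bu\|_{N_\ell}^2\le\ell^2K^2I$. This gives \eqref{eq:local} with $\sigma=2$.

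If $b$ is transversal, take $W=C_0^{-1}\lambda\ell^2b_0(\ell x)\le K^2$. Parseval's identity on $M_1$ gives $\sum_j|h_j(x)|^2\lesssim W(x)^2\sum_j|v_j(x)|^2$. Hence $\sum_jQ_j\lesssim\ell^{2-k}I$. Summing over $j$ and returning to the variable $z$ gives \eqref{eq:local} with $\sigma=1$.\qed

\subsection{Proof of Proposition \ref{mode}}
The proof rests on a lemma in one variable. For a function $p$ on $\R$, put $\bar p(r)=\sup_{|r'-r|\le2/K}p(r')$.

\begin{lemm}\label{convex}
Let $p,h_1,F_1\ge0$ be supported in $[-1,1]$, with $p$ continuous and $h_1,F_1$ integrable. Assume $p''\ge-h_1-F_1$ in the sense of distributions. If $0\le W\le K^2$ on $[-1,1]$, then
$$\int_{-1}^1W\bar p^{\,2}\lesssim\int_{-1}^1\Big(Wp^2+\frac{h_1^2}W\Big)+K^{-1}\|F_1\|_{L^1}^2 .$$
\end{lemm}

\begin{proof}
Extend $W$ by $K^2$ outside $[-1,1]$. Divide $\R$ into consecutive closed intervals $J_i$ with $\int_{J_i}W=K$. Each has length at least $1/K$. Choose $r_i\in J_i$ with $Kp(r_i)^2\le\int_{J_i}Wp^2$, and let $J_i^*=J_{i-4}\cup\dots\cup J_{i+4}$.

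Let $r$ lie within $2/K$ of $J_i$. Then $r_{i+4}-r\ge1/K$. Since $p\ge0$, the differential inequality gives, for almost every such $r$,
$$p'(r)\le\frac{p(r_{i+4})-p(r)}{r_{i+4}-r}+\int_r^{r_{i+4}}(h_1+F_1)\le Kp(r_{i+4})+\int_{J_i^*}(h_1+F_1).$$
The same argument with $r_{i-4}$ bounds $-p'(r)$. By the Cauchy--Schwarz inequality we get $|p'(r)|\le s_i$, where
$$s_i^2\lesssim K\int_{J_i^*}\Big(Wp^2+\frac{h_1^2}W\Big)+\Big(\int_{J_i^*}F_1\Big)^2 .$$
Thus $\bar p\le p+2s_i/K$ on $J_i$, and $\int W\bar p^{\,2}\lesssim\int Wp^2+K^{-1}\sum_is_i^2$. The intervals $J_i^*$ have bounded overlap, so the lemma follows.
\end{proof}

We turn to the proposition. Put $G=F+h$ and $\kappa=\max(1,\tau)^{1/2}$. Note that
$$\int|h||v|\le Q,\qquad\|h\|^2\le K^2Q .$$

\emph{Step 1: reduction to compact support.}
Let $\chi\in C_0^\infty(B_1)$ satisfy $0\le\chi\le1$ and equal $1$ near $\overline{B_\theta}$. Caccioppoli's inequality in $\cO$ gives
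$$\|[\Delta,\chi]v\|^2\lesssim\kappa^2\|v\|_\cO^2+\|F\|^2+Q .$$
We replace $v,h,F$ by $\chi v$, $\chi h$, $\chi F-[\Delta,\chi]v$. It is then enough to prove that, for compactly supported $v$,
\begin{equation}\label{E}
E:=\|\nabla v\|^2+\kappa^2\|v\|^2\lesssim\|F\|^2+\kappa^2KQ .
\end{equation}
Such a $v$ belongs to $H^2$. If $\tau\le0$, \eqref{E} follows by pairing the equation with $v$ and using Poincar\'e's inequality. So assume $\tau>0$.

\emph{Step 2: Rellich's identity.}
Integration by parts gives
$$\re\int\mathbf m\,G\,(2x\cdot\nabla\bar v+k\bar v)=\int(2\mathbf a-x\cdot\nabla\mathbf a)\nabla v\cdot\nabla\bar v+\tau\int(x\cdot\nabla\mathbf m)|v|^2 .$$
We also have $\tau\int\mathbf m|v|^2=\int\mathbf a\nabla v\cdot\nabla\bar v-\re\int\mathbf mG\bar v$. For small $\varepsilon_0$, these identities and Poincar\'e's inequality give $E\lesssim\int|G|(|x||\nabla v|+|v|)$. Hence
\begin{equation}\label{rellich}
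E\lesssim\|F\|^2+Q+(QT)^{1/2},\qquad T:=\int W|x|^2|\nabla v|^2 .
\end{equation}
If $\kappa^2\ge K$, the trivial bound $T\le K^2E$ yields \eqref{E}. From now on $\kappa^2\le K$. We shall prove
\begin{equation}\label{T}
T\lesssim K^2Q+K\big(\kappa^2E+\|F\|^2\big).
\end{equation}
Inserted in \eqref{rellich}, this gives \eqref{E} by Young's inequality.

\emph{Step 3: a differential inequality.}
Assume $k\ge2$. Put $U(r)=\|v\|_{S_r}$, $D(r)=\|\nabla v\|_{S_r}$ and $\hat x=x/|x|$. We use the quantities entering the frequency function of Almgren and Garofalo--Lin \cite{GL}:
$$H(r)=\int_{S_r}(\mathbf a\hat x\cdot\hat x)|v|^2\asymp U(r)^2,\qquad\Lambda(r)=\re\int_{S_r}\bar v\,\mathbf a\nabla v\cdot\hat x .$$
Since $\operatorname{div}(\mathbf a\hat x)=(k-1)/r+O(1)$, the divergence theorem gives
$$H'=2\Lambda+2\Big(\frac{k-1}{2r}+e(r)\Big)H,$$
with $e$ bounded and measurable. The divergence theorem and the Cauchy--Schwarz inequality also give, where $H>0$,
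$$\Lambda'=\int_{S_r}\big(\mathbf a\nabla v\cdot\nabla\bar v-\tau\mathbf m|v|^2-\mathbf m\re G\bar v\big)\ge\frac{\Lambda^2}H-C\big(\kappa^2U+\|G\|_{S_r}\big)U .$$
On $\{H>0\}$, the function $q=\Lambda/\sqrt H$ therefore satisfies
$$|q|\lesssim D,\qquad q'\ge-C\big(\kappa^2U+\|G\|_{S_r}+D/r\big).$$
Let $\psi(r)=r\exp(-\int_0^re)$ and $p=\psi\sqrt H\asymp rU$. Then $p'=\psi q+\frac{k+1}{2r}p$, and
\begin{equation}\label{pconvex}
p''=\psi q'+\Big(\psi'+\frac{k+1}{2r}\psi\Big)q+\frac{k^2-1}{4r^2}p\ge-C\big(\kappa^2U+D+\|G\|_{S_r}\big)
\end{equation}
on $\{p>0\}$.

Extend $p$ and the right-hand side of \eqref{pconvex} by zero outside $(0,1)$. As $U$ is bounded, $p$ is continuous. Then \eqref{pconvex} holds on all of $\R$. Indeed, add to $p$ a second primitive of $C(\kappa^2U+D+\|G\|_{S_r})$. The sum is convex near each point where $p>0$, and it satisfies the midpoint inequality at each zero of $p$. So it is convex.

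We apply Lemma \ref{convex} with $h_1=C\|h\|_{S_r}$ and $F_1=C(\kappa^2U+D+\|F\|_{S_r})$, and obtain
\begin{equation}\label{pbar}
\int_0^1W\bar p^{\,2}\,dr\lesssim Q+K^{-1}\big(\kappa^2E+\|F\|^2\big).
\end{equation}

\emph{Step 4: proof of \eqref{T}.}
The region $|x|\le4/K$ contributes at most $16E$ to $T$. Let $4/K\le r\le1$. We use the interior $H^2$ estimate for Lipschitz coefficients \cite[Theorem 8.8]{GT} and the trace inequality on balls of radius $\asymp1/K$ covering $S_r$. Since $\tau\le K^2$, they give
\begin{equation}\label{trace}
r^2D(r)^2\lesssim K^2\bar p(r)^2+K^{-1}\int_{|r'-r|\le2/K}\|G\|^2_{S_{r'}}\,dr' .
\end{equation}
Multiply by $W\le K^2$ and integrate in $r$. We get
$$T\lesssim E+K^2\int_0^1W\bar p^{\,2}\,dr+\|G\|^2 .$$
Together with \eqref{pbar} and $\|G\|^2\lesssim\|F\|^2+K^2Q$, this is \eqref{T}.

If $k=1$, we work on the whole line with $p=|v|$, for which $p''\ge-\kappa^2|v|-|G|$. Estimate \eqref{trace} holds at every point with $|v'|^2$ on the left, and the argument is the same.\qed

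\subsection{Proof of Proposition \ref{surface}}\label{ssurf}
Here $k=1$, so $\cO=\{\theta\le|x|<1\}$.

\begin{lemm}\label{ode}
Let $\tau\ge-1$ and $\kappa=\max(1,\tau)^{1/2}$. Let $v\in H^2((-1,1);\mathbb C^2)$ solve $-v''-\tau v=G$. Let $M$ be the maximum of $e(v)=(|v|^2+\kappa^{-2}|v'|^2)^{1/2}$. Then either $M\lesssim\|v\|_\cO$, or there is an interval $J\subset[-1,1]$ such that
$$\int_J|G|\gtrsim\kappa M\qquad\text{and}\qquad\big|\{x\in J:|v(x)|\le t\}\big|\lesssim t/M\quad\text{for all }t>0 .$$
In particular $M\lesssim\|v\|_\cO+\kappa^{-1}\|G\|_{L^1}$. The constants depend only on $\theta$.
\end{lemm}

\begin{proof}
Let the maximum be attained at $x_0$. Let $v_0$ solve the homogeneous equation with the same Cauchy data at $x_0$. Uniformly in $\tau\ge-1$, we have $e(v_0)\ge2cM$ on $[-1,1]$ and $\|v_0\|_\cO\gtrsim M$, for some $c>0$. Duhamel's formula gives
$$e(v-v_0)(x)\lesssim\kappa^{-1}\Big|\int_{x_0}^x|G|\Big| .$$
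Fix a small $\varepsilon>0$. If $\|G\|_{L^1}\le\varepsilon\kappa M$, the first alternative holds.

Otherwise choose $J\ni x_0$ with $\int_J|G|=\varepsilon\kappa M$. Then $e(v)\ge cM$ on $J$. Cut $J$ into $O(\kappa)$ pieces of length at most $\varepsilon/\kappa$. By the equation, $v'$ varies by at most $2\varepsilon\kappa M$ on each piece.

We may assume $t\le cM/2$. Suppose a piece contains a point $x_1$ with $|v(x_1)|\le t$. Then $|v'(x_1)|\ge c\kappa M/2$, so $|v(x)|\ge c\kappa M|x-x_1|/4-t$ on that piece. Each piece therefore contributes $O(t/(\kappa M))$ to the measure.
\end{proof}

Put $G=f-i\lambda bu$, so that $\|G\|^2\lesssim\|f\|^2+\lambda I$. The Fourier coefficients in $y$ satisfy $-u_j''-(\lambda^2-j^2)u_j=G_j$. Let $n$ be an integer nearest to $\lambda$, and write
$$u=u^0+u^1,\qquad u^0=u_ne^{iny}+u_{-n}e^{-iny}.$$

\emph{Step 1: the modes $|j|\ne n$.}
For these modes $\xi_j:=|\lambda^2-j^2|^{1/2}\ge(\lambda/2)^{1/2}$, so $L\xi_j\ge1$. We claim that, for $|z|\le\theta L$,
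$$(1+|j|/\lambda)^2|u_j(z)|^2\lesssim L^{-1}\|u_j\|^2_{\{\theta L\le|z|\le L\}}+L\lambda^{-1}\|G_j\|^2 .$$
If $|j|<\lambda$, this is the last assertion of Lemma \ref{ode} applied to $v=u_j(L\,\cdot)$.

If $|j|>\lambda$, put $\kappa=L\xi_j$ and let $\chi$ be as in Step 1 above. Represent $\chi v$ with the Green function $e^{-\kappa|x|}/(2\kappa)$, and integrate by parts in the term containing $\chi'v'$. For $|x|\le\theta$ this gives
$$|v(x)|\lesssim\kappa^{-1}\big(\|v\|_\cO+\|L^2G_j(L\,\cdot)\|_{L^1}\big).$$
The claim follows because $(1+|j|/\lambda)/\kappa\lesssim(L\lambda^{1/2})^{-1}\le1$.

Summing over $j$, we find
\begin{equation}\label{u1}
\|u^1(\cdot,z)\|_\T+\lambda^{-1}\|\partial_yu^1(\cdot,z)\|_\T\lesssim a\qquad(|z|\le\ell).
\end{equation}
In particular $\|u^1\|^2_{N_\ell}\lesssim\ell a^2$. It remains to estimate $u^0$. Put $\tau=\ell^2(\lambda^2-n^2)$.

\emph{Step 2: the case $\tau<-1$.}
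Pair the equation with $\chi^2u^0$, where now $\chi=\chi(z/\ell)$. In the damping term write $u^0=u-u^1$. We obtain
$$\|\chi u^0\|^2\lesssim\|u\|^2_{N_\ell\setminus N_{\theta\ell}}+\ell^4\|f\|^2+\ell^2I+\ell^{5/2}(\lambda I)^{1/2}a .$$
We have $\ell^2\le\ell^3\lambda^{1/2}$, and the last term equals $\big(\ell^3(\lambda Ia)^{2/3}\big)^{3/4}(\ell a^2)^{1/4}$. So \eqref{eq:surface} holds.

\emph{Step 3: the case $\tau\ge-1$.}
Put $v=(u_n,u_{-n})$ and apply Lemma \ref{ode} to $v(\ell\,\cdot)$. We have $\|u^0\|_{N_\ell}^2\lesssim\ell M^2$, so the first alternative gives \eqref{eq:surface}. In the second alternative, with $M>0$, there is an interval $J\subset[-\ell,\ell]$ such that
\begin{equation}\label{J}
\frac M\ell\lesssim\int_{\T\times J}|G|,\qquad\big|\{z\in J:|v(z)|\le t\}\big|\lesssim\frac{\ell t}M\quad(t>0).
\end{equation}
Choose $t=M/(\ell\lambda^{1/2})$, and let $Z=\{(y,z)\in\T\times J:|u|\le t\}$.

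To estimate $|Z|$, fix $z$ and cut $\T$ into $n$ equal arcs $\Gamma$. Let $s_\Gamma=\sup_\Gamma|u^1(\cdot,z)|$. By \eqref{u1},
$$\sum_\Gamma s_\Gamma\lesssim\int_\T\big(n|u^1|+|\partial_yu^1|\big)\,dy\lesssim na .$$
Moreover $|u^0(y,z)|\gtrsim|v(z)|\,|\cos(ny+\varphi)|$ for some $\varphi=\varphi(z)$. Hence the part of $\Gamma$ where $|u|\le t$ has measure $\lesssim(t+s_\Gamma)/(n|v(z)|)$. Using \eqref{J}, we deduce
$$|Z|\lesssim\int_J\min\Big(1,\frac{t+a}{|v(z)|}\Big)dz\lesssim\ell\,\frac{t+a}M\log\lambda .$$

Now split the integral of $\lambda b|u|$ in \eqref{J} between $Z$ and its complement:
$$\frac M\ell\lesssim\ell^{1/2}\|f\|+\frac It+(\lambda I|Z|)^{1/2}.$$
It follows that one of the four inequalities
$$M^2\lesssim\ell^3\|f\|^2,\qquad M^2\lesssim\ell^2\lambda^{1/2}I,\qquad M^2\lesssim\ell^2\lambda^{1/2}I\log\lambda,\qquad M^3\lesssim\ell^3\lambda Ia\log\lambda$$
holds. Each of them implies \eqref{eq:surface}.\qed

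\section{Slowly decaying examples (Proof of Theorem \ref{examples})}\label{s4}

We bound the resolvent from below by duality. Arguments of this type give the necessary conditions in \cite{CPSST}. The advantage is that the test function need not be a quasimode of $P_\lambda$.

\begin{lemm}\label{dual}
Assume $b>0$ almost everywhere. Let $0\ne u\in H^2(\M)$ and $G=(-\Delta-\lambda^2)u$. If $\|v\|\le\rho\|P_\lambda v\|$ for all $v\in H^2(\M)$, then
$$\frac1{2\rho}\le\frac1{\|u\|^2}\int_\M\Big(\lambda b|u|^2+\frac{|G|^2}{\lambda b}\Big)=:\mathcal E(u).$$
\end{lemm}

\begin{proof}
The operator $P_\lambda$ is injective and Fredholm of index zero, so we can solve $P_\lambda v=u$. Then $\lambda\int b|v|^2\le\|v\|\|u\|\le\rho\|u\|^2$. Hence
$$\|u\|^2=\langle v,G\rangle+i\lambda\langle bv,u\rangle\le\big(\rho\|u\|^2\big)^{1/2}\big(2\mathcal E(u)\|u\|^2\big)^{1/2}.\qedhere$$
\end{proof}

The quantity $\mathcal E(u)$ involves $b$ only on the support of $u$. We shall use a sequence of test functions with disjoint supports tending to $\{z=0\}$, and define $b$ separately on each support. Elsewhere we put $b=|z|^{2\gamma}$ in $V$ and $b=1$ outside $V$; on the torus $V=\{|z|<1\}$. Then (H1) holds.

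\subsection{Transversal dampings}
We reproduce at small scales the boundary layer of Nonnenmacher's example \cite{AL}. Let $e$ be an eigenfunction of $M_1$ with a large eigenvalue $N^2$, and put $\ell=N^{-3/(6+2\beta+4\gamma)}$.

Let $\phi$ be a normalized first Dirichlet eigenfunction of the rescaled metric $g_2(\ell x)$ on $\{1<|x|<2\}$. Its eigenvalue $\tau$ and its $H^2$ norm are bounded uniformly in $\ell$ \cite[Theorem 8.12]{GT}. Put $\lambda^2=N^2+\tau\ell^{-2}$, so that $\lambda\sim N$.

Let $\eta=\varepsilon(N\ell^{2+2\beta})^{-1/2}\le\varepsilon$, where $\varepsilon$ is a small constant. Let $\mathcal L$ be the set of points of the annulus within $\eta$ of its boundary. The trace theorem and the boundary condition give $\|\nabla\phi\|_{\mathcal L}^2\lesssim\eta$ and $\|\phi\|^2_{\mathcal L}\lesssim\eta^3$.

Let $\chi$ be a cutoff at scale $\eta$ which vanishes near the boundary and equals $1$ on the rest of the annulus outside $\mathcal L$. Then $[\Delta,\chi]\phi$ is supported in $\mathcal L$, and $\|[\Delta,\chi]\phi\|^2\lesssim\eta^{-1}$. Take $u=e(y)(\chi\phi)(z/\ell)$. This function lies in $H^1$ and its Laplacian lies in $L^2$, so $u\in H^2(\M)$.

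Set $b=|z|^{2\beta}$ where $z/\ell\in\mathcal L$, and $b=|z|^{2\gamma}$ on the rest of the annulus. Then
$$\mathcal E(u)\lesssim\lambda\ell^{2\gamma}+\lambda\ell^{2\beta}\eta^3+\frac{\ell^{-4}\eta^{-1}}{\lambda\ell^{2\beta}}\lesssim\lambda\ell^{2\gamma}+\ell^{-2}\eta\lesssim\lambda\ell^{2\gamma}.$$
Choose a sequence of values of $N$ for which the annuli are disjoint. Along it, Lemma \ref{dual} forces $\rho\gtrsim\lambda^{3\gamma/(3+\beta+2\gamma)-1}$. In view of \eqref{BT}, this proves Theorem \ref{examples}(i).\qed

\subsection{A damping on the torus which is not transversal}
The example comes from the following test function.

\begin{prop}\label{test}
There is an absolute constant $C$ with the following property. For each large even integer $m$ there are $D,C_m>0$ such that, for every large $n\in4\mathbb N$ and every integer $N\ge n^9$, one can find $\tau\in(0,1]$ and $u\in H^2(\R_x\times\T_y)$ as follows. The function $u$ is supported in $-2\le x\le D+2$, and $C_m^{-1}\le\|u\|\le C_m$. With $\ell^2=n^9/(2N)$ and $\cA=-\partial_x^2-\tau-\ell^2(\partial_y^2+N^2)$,
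\begin{equation}\label{cost}
\int|u||\cA u|+n^{-9}\int|\cA u|^2\le C_mn^{-5+C/m}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{examples}(ii) assuming Proposition \ref{test}]
Take $N=\lceil n^{9+14/\gamma}\rceil$, so that $\ell\asymp n^{-7/\gamma}$. Put $\lambda^2=N^2+\tau\ell^{-2}$ and $z=\ell(x+3)$. Then $\lambda\sim N$ and $-\Delta-\lambda^2=\ell^{-2}\cA$. The function $u$ is supported in $\ell\le z\le(D+5)\ell$.

With $G=\ell^{-2}\cA u$, define on this strip
$$b=\min\Big(1,\max\Big(|z|^{2\gamma},\frac{|G|}{\lambda|u|}\Big)\Big),$$
and $b=1$ where $u=0$. Then, pointwise,
$$\lambda b|u|^2+\frac{|G|^2}{\lambda b}\le\lambda|z|^{2\gamma}|u|^2+2|u||G|+\frac{|G|^2}\lambda .$$
Since $\ell^{-2}\asymp\lambda n^{-9}$, estimate \eqref{cost} gives $\mathcal E(u)\le C_m'\lambda n^{-14+C/m}$.

For each $m$ in turn, choose $n$ so large that $C_m'\le n^{1/m}$ and that the strip is disjoint from the previous ones. Along the resulting sequence, Lemma \ref{dual} forces
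$$\rho\ge\lambda^{\frac{14\gamma}{9\gamma+14}-1-o(1)}.$$
We conclude by \eqref{BT}.
\end{proof}

\subsection{Proof of Proposition \ref{test}}
For a product $v(x)e^{iNy}$, the best available bound in \eqref{cost} would be $n^{-9/2}$. To do better, we start from such a product and add a small free wave. This wave cancels the product to high order at many points, and we move the source $\cA u$ to those points. We then cut the free wave off by means of a source concentrated near its nodal lines.

Put
$$\mu=n^5,\qquad\nu=n^4,\qquad R=\lceil n^{4/m}\rceil,\qquad D=16\pi(m!)^4 .$$
Constants in $\lesssim$ and $O(\cdot)$ may now depend on $m$. We write $X\lessapprox Y$, or $X=\widetilde O(Y)$, if $|X|\lesssim R^CY$ with $C$ absolute. As $m$ is large, a quantity $\widetilde O(1/n)$ tends to zero.

We have $\cA\re(e^{iNy}w)=\re(e^{iNy}Sw)$, where
$$S=-\partial_x^2-\tau-in^9\partial_y-\ell^2\partial_y^2 .$$
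On $e^{i\xi x-ijy}$ the operator $S$ acts as multiplication by $\xi^2-\xi_j^2$, where
$$\xi_j^2=n^9j+\tau-\ell^2j^2 .$$
For $0<|j|\le2nR$ we choose $\xi_j>0$ if $j>0$, and $\xi_j\in i\R_+$ if $j<0$.

\emph{Step 1: the main wave.}
Let $x_1=\pi/(2\nu)$ and $\cK=[0,x_1]\cup[D-x_1,D]$. Define $w_0(x)=0$ outside $[0,D]$, and
$$w_0=\nu^{-1}(1-\cos\nu x)\ \text{ on }\cK,\qquad w_0=A\cos\big(\sqrt\tau(x-D/2)\big)\ \text{ on }[x_1,D-x_1].$$
Choose $\tau$ as the least positive solution of $\sqrt\tau\tan(\sqrt\tau(D/2-x_1))=\nu$, and choose $A$ so that $w_0$ is continuous. Then $w_0$ is $C^1$. As $n\to\infty$ we have $\tau\to(\pi/D)^2$ and $A\to D/\pi$. Moreover
$$Sw_0=G_0-\tau w_0\mathbf 1_\cK,\qquad G_0=-\nu\cos(\nu x)\mathbf 1_\cK .$$
The function $G_0$ has $L^1$ norm $2$ and total variation $4\nu$.

\emph{Step 2: the cancelling wave.}
Let $F_0=1$ and $F_{\pm1}=-1/2$, and put
$$w_1=\nu^{-1}\sum_{l=1}^m\sum_{|q|\le1}(-1)^l\binom mlF_q\,e^{i\xi_jx-ijy},\qquad j=l^2n+2lq .$$
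Then $Sw_1=0$. For these values of $j$,
$$\xi_j=l\mu\Big(1+\frac{2q}{ln}\Big)^{1/2}+O(n^{-3})=\sum_{i=0}^5\binom{1/2}{i}(2q)^il^{1-i}n^{5-i}+O(1/n).$$
Each term of the last sum lies in $(8l^4)^{-1}\Z$. Hence $\xi_jD\in2\pi\Z+O(1/n)$; this is a Talbot revival at distance $D$. We also have $\xi_j=l\mu+q\nu+O(n^3)$. Therefore $e^{i\xi_jx}=e^{i(l\mu+q\nu)x}+O(1/n)$ on both components of $\cK$. It follows that on $\cK\times\T$
$$w_0+w_1=\nu^{-1}\sum_{|q|\le1}F_qe^{iq\nu x}\,\Phi(\mu x-2qy,\,ny)+O(n^{-5}),$$
where
$$\Phi(X,Y)=\sum_{l=0}^m(-1)^l\binom mle^{i(lX-l^2Y)} .$$
An $m$-th difference annihilates polynomials in $l$ of degree less than $m$. So $\Phi$ vanishes to order $m/2$ at the points of $(2\pi\Z)^2$.

Let $p(\vartheta)$ be the multiple of $(1+\cos\vartheta)^R$ with mean value $1$. Its Fourier coefficients lie in $[0,1]$, and $p(\vartheta)\lesssim R^{1/2}e^{-cR\vartheta^2}$ for $|\vartheta|\le\pi$. Put
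$$\sigma(x,y)=p(\mu x)\,p(y)\,p(ny).$$
Since $R^{-m/4}\le1/n$, we obtain
\begin{equation}\label{flat}
\sigma\,|w_0+w_1|\lesssim R^{3/2}\big(n^{-4}R^{-m/4}+n^{-5}\big)\lessapprox n^{-5}\qquad\text{on }\cK\times\T .
\end{equation}

\emph{Step 3: replacing the source $G_0$ by $G_0\sigma$.}
Write
$$\sigma=p(\mu x)+\sum_{j\ne0}\sum_l\sigma_{l,j}e^{il\mu x-ijy}.$$
Here $j=j_1+nj_2$ with $|l|,|j_1|,|j_2|\le R$, and $0\le\sigma_{l,j}\le1$. For $j\ne0$ put
$$\phi_{l,j}(x)=\frac i{2\xi_j}\int e^{i\xi_j|x-x'|}G_0(x')e^{il\mu x'}dx' ,$$
so that $S(\phi_{l,j}e^{-ijy})=G_0e^{il\mu x-ijy}$.

We claim that $|\phi_{l,j}|\lesssim n^{-5}$. If $j_2\ne0$, this follows from $|\xi_j|\gtrsim n^5$. If $j_2=0$, then $n^{9/2}\lesssim|\xi_j|\ll\mu$, so $|l\mu\pm\xi_j|\gtrsim n^{9/2}$. One integration by parts on each side of $x$ then gives $|\phi_{l,j}|\lesssim\nu n^{-9}=n^{-5}$.

For the terms with $j=0$, let $\Pi$ be the even periodic function with $\Pi''=1-p$ and $\Pi(0)=0$. Then $|\Pi|+|\Pi'|\lesssim1$. Put $\phi_0=\mu^{-2}G_0(x)\Pi(\mu x)$. Since $4$ divides $n$, we have $\mu x\in2\pi\Z$ at the four endpoints of $\cK$. Hence $\phi_0\in W^{2,\infty}$, and
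$$S\phi_0=G_0\big(p(\mu x)-1\big)+O(n^3)\mathbf 1_\cK .$$

Now set
$$w_2=\phi_0+\sum_{j\ne0}\sum_l\sigma_{l,j}\phi_{l,j}e^{-ijy},\qquad w=w_0+w_1+w_2 .$$
Then $w_2=\widetilde O(n^{-5})$ and $Sw=G_0\sigma+O(n^3)\mathbf 1_\cK$. On $\cK\times\T$ we have $|w|\lesssim n^{-4}$, and $\sigma|w|\lessapprox n^{-5}$ by \eqref{flat}. Since $|\cK|\lesssim n^{-4}$,
\begin{equation}\label{inner}
\int|w||Sw|\lessapprox n^{-5},\qquad\int|Sw|^2\lessapprox n^4 .
\end{equation}

\emph{Step 4: cutting off.}
Let $\chi(x)$ be smooth, with $0\le\chi\le1$, equal to $1$ near $[-1,D+1]$ and supported in $(-2,D+2)$. We work in either of the strips $-2\le x\le-1$ and $D+1\le x\le D+2$. There the terms of $w_2$ with $j<0$ are $O(e^{-n})$, together with their first derivatives. The rest of $w$ is a finite sum of free waves with distinct frequencies $\xi_\alpha$:
$$\Psi=\sum_\alpha c_\alpha e_\alpha,\qquad e_\alpha=e^{i\xi_\alpha x-ij_\alpha y},\qquad\xi_\alpha=\pm\xi_{j_\alpha},\quad0<j_\alpha\le2nR .$$
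The formula for $\xi_j^2$ gives
\begin{equation}\label{sep}
|\xi_\alpha|\lessapprox n^5,\qquad|\xi_\alpha-\xi_{\alpha'}|\gtrsim n^4R^{-1/2}\quad(\alpha\ne\alpha').
\end{equation}
The coefficients $c_\alpha$ differ from those of $w_1$ by $\widetilde O(n^{-5})$ in $\ell^1$. Also $\max_l\binom ml^2/\sum_l\binom ml^2\to0$ as $m\to\infty$. Hence, with $\Sigma=\sum|c_\alpha|^2$,
$$\sum|c_\alpha|\lesssim n^{-4},\qquad\Sigma\gtrsim n^{-8},\qquad|c_\alpha|^2\le\Sigma/3 .$$

We have $S(\chi w)=-2\chi'\partial_x\Psi+O(n^{-4})$. We want to turn this into $i\Psi$ times a real function. Put $d_\alpha=-2\xi_\alpha/(\Sigma-2|c_\alpha|^2)=\widetilde O(n^{13})$, and
$$\cV=-\sum_\alpha d_\alpha|c_\alpha|^2+\sum_{\alpha\ne\alpha'}(d_\alpha+d_{\alpha'})\,c_\alpha\bar c_{\alpha'}\,e_\alpha\bar e_{\alpha'} .$$
This function is real, and $\cV=\widetilde O(n^5)$.

Expand the product $\cV\Psi$, using $\alpha''$ for the index in $\Psi$. The terms with $\alpha''=\alpha'$, together with those coming from the constant part of $\cV$, add up to
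$$\sum_\alpha d_\alpha\big(\Sigma-2|c_\alpha|^2\big)c_\alpha e_\alpha=2i\partial_x\Psi .$$
So $\cV\Psi=2i\partial_x\Psi+Y$. Here $Y$ is a combination of the waves $e_\alpha\bar e_{\alpha'}e_{\alpha''}$ with $\alpha\ne\alpha'$ and $\alpha''\ne\alpha'$, and its coefficients are $\widetilde O(n)$ in $\ell^1$.

As in the normal form for the cubic Schr\"odinger equation in one dimension, these waves are non-resonant. Indeed $S$ multiplies each of them by
$$2(\xi_\alpha-\xi_{\alpha'})(\xi_{\alpha''}-\xi_{\alpha'})+O(n^2R^2),$$
which has modulus $\gtrsim n^8/R$ by \eqref{sep}. Dividing term by term, we find $Y_1$ with
$$SY_1=Y,\qquad Y_1=\widetilde O(n^{-7}),\qquad\partial_xY_1=\widetilde O(n^{-2}).$$
The function $\tilde w=\chi w+i\chi'Y_1$ then satisfies, in the strip,
\begin{equation}\label{gain}
S\tilde w=i\chi'\cV\Psi+\widetilde O(n^{-2}).
\end{equation}

\emph{Step 5: moving the source to the nodal lines.}
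Put $\zeta=\zeta_1+i\zeta_2=e^{iNy}\Psi$. By \eqref{gain},
$$\cA\re(e^{iNy}\tilde w)=-\chi'\cV\zeta_2+\widetilde O(n^{-2}).$$
Let $t=n^{-6}$. Let $\psi$ be smooth, equal to $0$ on $[-1/2,1/2]$ and to $1$ outside $[-1,1]$. Define on $\mathbb C$
$$\Theta(\zeta)=\psi(\zeta_1/t)\,\zeta_1\arctan(\zeta_2/\zeta_1).$$
Then $|\Theta|\lesssim|\zeta|$, $|\nabla\Theta|\lesssim1$ and $|\nabla^2\Theta|\lesssim1/t$. Let $\partial_\vartheta$ be the angular derivative. Since $(\partial_\vartheta^2+1)(\vartheta\cos\vartheta)=-2\sin\vartheta$, the function
$$\Omega(\zeta)=\zeta_2+\tfrac12(\partial_\vartheta^2+1)\Theta$$
vanishes for $|\zeta_1|>t$. It satisfies $|\Omega|\lesssim|\zeta|+|\zeta|^2/t$ everywhere.

Put $H(\vartheta,x,y)=(n^9N)^{-1}\chi'\cV\,\Theta(e^{i\vartheta}\Psi)$, and define
$$u=\re(e^{iNy}\tilde w)+H(Ny,x,y).$$
Between the two strips this is $\re(e^{iNy}w)$. Since $2\ell^2N=n^9$,
$$\cA\big[H(Ny,x,y)\big]=-\tfrac12n^9N(\partial_\vartheta^2+1)H-n^9\partial_\vartheta\partial_yH-\ell^2\partial_y^2H-\partial_x^2H-\tau H .$$
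In the bounds for $\Psi$ and $\cV$, each derivative in $x$ costs $\widetilde O(n^5)$ and each derivative in $y$ costs $\widetilde O(n)$. Also $|\Psi|^2/t\lesssim n^{-2}$ and $(n^9N)^{-1}\le n^{-18}$. So the last four terms are $\widetilde O(n^{-5})$. Hence, in the strip,
$$\cA u=G_1+\widetilde O(n^{-2}),\qquad G_1=-\chi'\cV\,\Omega(\zeta),\qquad|u|\le|\zeta_1|+t\lesssim n^{-4}.$$

The function $G_1$ is supported in $\{|\zeta_1|\le t\}$, and $|G_1|\lessapprox n^7|\Psi|\lesssim n^3$. On each arc of length $2\pi/N$ in $y$, the function $\Psi$ stays within $t$ of a constant $\Psi_*$. So the set $\{|\zeta_1|\le t\}$ fills a proportion $\lesssim t/(t+|\Psi_*|)$ of that arc. It follows that $\int|G_1|\lessapprox n^7t=n$. Therefore, over the strip,
$$\int|u||\cA u|\lessapprox tn+n^{-6}\lesssim n^{-5},\qquad\int|\cA u|^2\lessapprox n^4 .$$
Together with \eqref{inner}, this proves \eqref{cost}. Finally $u=w_0(x)\cos(Ny)+O(n^{-4})$, so $\|u\|\asymp1$. This completes the proof of Proposition \ref{test}, and with it that of Theorem \ref{examples}.\qed

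\end{document}
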